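\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\title{\bf\textsc{Matings of any number of Brownian trees\\ are finite-dimensional}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budd and Castro proposed to build scale-invariant random geometries beyond surfaces by mating $d\geq3$ correlated Brownian trees, and gave numerical evidence that the resulting graphs have a finite dimension. We prove that these graphs have polynomial volume growth for every $d$ and every non-degenerate correlation matrix. We also establish the existence of a distance exponent, and obtain non-trivial subsequential Gromov--Hausdorff limits of finite Hausdorff dimension. For $d$ independent trees the lower and upper volume growth exponents are both of order $\log d$, so that for large $d$ the graphs lie outside the universality classes of mated-CRT maps.
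\end{abstract}

\section{Introduction}

Gluing two Brownian trees along their contours produces a random surface. We study the metric geometry of what is obtained when three or more trees are glued along a common contour. Each new tree adds shortcuts at every place and every scale, and the first question is whether distances survive at all.

\paragraph{A brief history of mated-CRT maps.}
Duplantier, Miller and Sheffield \cite{DMS} showed that two Brownian motions with correlation $-\cos(\pi\gamma^2/4)$ encode a pair of trees whose mating is a $\gamma$-Liouville quantum gravity surface, for $\gamma\in(0,2)$. Cut the time axis into unit cells, and join two cells whenever one of the trees identifies a point of the first with a point of the second. The resulting planar graph is the \emph{mated-CRT map}.

Gwynne, Holden and Sun \cite{GHS} proved that its balls grow polynomially, and that the expected diameter of the subgraph induced by $n$ consecutive cells has an exponent. Ding and Gwynne \cite{DG} then showed that the ball of radius $r$ has $r^{d_\gamma+o(1)}$ vertices, where $d_\gamma<5$ is the dimension of Liouville quantum gravity. In both works, the upper bound on volumes uses the embedding of the map in the plane.

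\paragraph{Previous work on more than two trees.}
Motivated by the search for new universality classes in Euclidean quantum gravity, Budd and Castro \cite{BC} applied the same rule to a Brownian motion in $\R^d$ with correlation matrix $\Sigma$. (Lionni and Marckert \cite{LM} made a different proposal with a similar purpose.) Their simulations for $d=3$ indicate that distances grow as a power of the volume, and they report estimates of the corresponding dimension as a function of $\Sigma$. For $d\geq3$ there is no planar embedding to work with, and to our knowledge it has remained open whether this dimension is finite.

There is a reason to doubt it. Two cells $i$ and $j$ are adjacent with probability of order $|i-j|^{-3/2}$. If the edges were independent, distances would be polylogarithmic \cite{BB,Bis}. Polynomial growth must therefore come from the dependence between edges.

\paragraph{Polynomial growth.}
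Let $\G$ be the graph on $\Z$ built from a two-sided Brownian motion, and let $B_r$ be its ball of radius $r$ around $0$. Our main result (Theorem~\ref{growth}) states that for every $d\geq2$ and every positive definite $\Sigma$ there is a constant $A<\infty$ such that, almost surely,
\begin{equation}\label{intro1}
B_r\subset[-r^A,r^A]\qquad\text{for all large }r.
\end{equation}
It also gives a polynomial lower bound on typical distances in the finite graphs simulated in \cite{BC}, see Remark~\ref{excursion}.

The proof rests on an estimate for the \emph{set} of vertices visited by a path. If $v_0<\dots<v_m$ are integers, then (Proposition~\ref{path})
\begin{equation}\label{intro2}
\P\big(\{v_0,\dots,v_m\}\text{ is the vertex set of a self-avoiding path}\big)\leq C^m\prod_{i=1}^m(v_i-v_{i-1})^{-1-a}
\end{equation}
for some $a>0$. A path can make many long jumps at little cost by going back and forth across one branch of a tree, but by \eqref{intro2} its vertices must come in clumps. It follows that merging cells in groups of a fixed size divides the length of long paths by two. Iterating this gives \eqref{intro1}.

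Counting paths in order to renormalise is a strategy used by Ding and Sly \cite{DS} and B\"aumler \cite{Bau} for critical long-range percolation. Here \eqref{intro2} takes the place of the independence of edges.

\paragraph{Distance exponent and scaling limits.}
Let $\mathcal M_n$ be the set $\{0,\dots,n-1\}$ with the graph distance of the subgraph of $\G$ induced by $\{-n,\dots,2n-1\}$. We show that there is $\chi\in(0,1]$ such that
\[
\E[\operatorname{diam}\mathcal M_n]=n^{\chi+o(1)}
\]
(Theorem~\ref{exponent}). After division by their mean diameter the spaces $\mathcal M_n$ are tight for the Gromov--Hausdorff topology, and every subsequential limit has mean diameter $1$ and finite Hausdorff dimension (Theorem~\ref{limits}).

\paragraph{Many independent trees.}
When $\Sigma$ is the identity, there are absolute constants $c,C>0$ such that almost surely (Theorem~\ref{many})
\begin{equation}\label{intro3}
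c\log d\leq\frac1\chi\leq\liminf_{r\to\infty}\frac{\log\#B_r}{\log r}\leq\limsup_{r\to\infty}\frac{\log\#B_r}{\log r}\leq C\log d.
\end{equation}
The construction of Budd and Castro thus contains infinitely many distinct growth behaviours. For large $d$ none of them is that of a mated-CRT map.

Part of the picture suggested in \cite{BC} remains open. We do not prove that the lower and upper limits in \eqref{intro3} coincide, nor that the scaling limit is unique.

\medskip
Section~\ref{prelim} defines the graphs and collects some combinatorial and Brownian facts. Section~\ref{secpath} proves \eqref{intro2}, and Section~\ref{secgrowth} deduces \eqref{intro1}. The exponent $\chi$ and the scaling limits are treated in Section~\ref{secexp}, and \eqref{intro3} in Section~\ref{secmany}.

\section{Mated graphs and diagrams}\label{prelim}

We fix $d\geq2$ and a positive definite $d\times d$ matrix $\Sigma$ with ones on the diagonal. Let $X=(X^1,\dots,X^d)$ be a two-sided Brownian motion with covariance $\Sigma$. We call the indices $1,\dots,d$ \emph{colours}. Constants $c,C$ may change from line to line, and depend only on $\Sigma$ unless they are said to be absolute.

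\subsection{The graphs}

A \emph{chord of colour $k$} is a pair of times $s\leq t$ with $X^k_s=X^k_t=\min_{[s,t]}X^k$. For $\varepsilon>0$, the graph $\G^\varepsilon$ has vertex set $\Z$, where $i$ stands for the cell $[i\varepsilon,(i+1)\varepsilon]$. Two distinct vertices are \emph{$k$-adjacent} if some chord of colour $k$ has one endpoint in each of their cells. They are adjacent if they are $k$-adjacent for some $k$. Consecutive integers are always adjacent. We set $\G=\G^1$, and write $\omega^k_i$ for the oscillation of $X^k$ on $[i,i+1]$.

We shall use four properties.
\begin{enumerate}
\item[(G1)] The law of $\G^\varepsilon$ is translation invariant and does not depend on $\varepsilon$. The subgraph induced by a set of consecutive cells is a function of the increments of $X$ on their union.
\item[(G2)] For an integer $K\geq1$, the projection $i\mapsto\lfloor i/K\rfloor$ sends adjacent vertices of $\G^\varepsilon$ to equal or adjacent vertices of $\G^{K\varepsilon}$. Every edge of $\G^{K\varepsilon}$ is the projection of an edge of $\G^\varepsilon$.
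\item[(G3)] Almost surely, edges of the same colour do not cross: there are no $i<i'<j<j'$ such that $i,j$ are $k$-adjacent and $i',j'$ are $k$-adjacent.
\item[(G4)] If $i<j$ are $k$-adjacent in $\G$, then $\min_{[i,j]}X^k\geq\max(X^k_i,X^k_j)-\omega^k_i-\omega^k_j$. In particular $|X^k_j-X^k_i|\leq\omega^k_i+\omega^k_j$.
\end{enumerate}
Properties (G1), (G2) and (G4) follow from the definition and Brownian scaling. In the situation of (G3), the first chord shows that the minimum of $X^k$ on cell $j$ is at most its minimum on cell $i'$, and the second chord gives the reverse inequality. Almost surely, distinct cells have distinct minima.

\subsection{Diagrams}\label{secdiag}

Let $m\geq1$ and $V=\{v_0<\dots<v_m\}\subset\Z$. For $1\leq i\leq m$, \emph{gap $i$} is the interval $[v_{i-1},v_i]$, and $g_i=v_i-v_{i-1}$ is its length.

A \emph{diagram} is the edge set $F$ of a path that visits each element of $\{0,\dots,m\}$ exactly once, with a colour $k(e)$ for each edge $e$, such that edges of the same colour do not cross. It is \emph{realised} on $V$ if $v_p$ and $v_q$ are $k(e)$-adjacent in $\G$ for every $e=\{p,q\}\in F$. By (G3), if $V$ is the vertex set of a self-avoiding path then some diagram is realised on $V$.

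An edge $e=\{p<q\}$ \emph{covers} the gaps $p+1,\dots,q$. Its \emph{children} are the maximal edges of the same colour nested strictly inside it. The edge $e$ \emph{owns} the gaps that it covers and that none of its children covers. We write $O(e)$ for the set of these gaps, and
\[
\ell(e)=\sum_{i\in O(e)}g_i .
\]
A gap has at most one owner of each colour.

\begin{lemma}\label{diagrams}
There are at most $(16d^2)^m$ diagrams, and each satisfies $\prod_{e\in F}\ell(e)\geq\prod_{i=1}^mg_i$.
\end{lemma}

\begin{proof}
List the $2m$ endpoints of edges from left to right, with right endpoints before left endpoints at each vertex. For each, record its colour, whether it is a left or right endpoint, and whether it is the first at its vertex. Within each colour the edges are recovered by matching brackets. This gives the bound $(4d)^{2m}$.

To $e=\{p<q\}$ associate the linear form $x_{p+1}+\dots+x_q$ on $\R^m$. If all these forms vanish at $x$ then, as $F$ is connected, all partial sums of $x$ vanish. So the $m$ forms are linearly independent. Subtracting from each form those of its children is a unitriangular operation, hence the matrix $(\mathbf 1_{i\in O(e)})_{e,i}$ is invertible. A non-zero term in its determinant is a bijection $\phi:F\to\{1,\dots,m\}$ with $\phi(e)\in O(e)$, and then $\ell(e)\geq g_{\phi(e)}$.
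\end{proof}

For $e=\{p,q\}$ of colour $k$ we also set
\[
\omega(e)=\omega^k_{v_p}+\omega^k_{v_q},\qquad T_e=\omega(e)+\sum_{e'\text{ child of }e}\omega(e').
\]
Each vertex lies in at most two edges, and each edge is the child of at most one edge. So the oscillations on a given cell contribute at most four terms to $\sum_eT_e$.

\subsection{Brownian estimates}

For a linear Brownian motion $W$ started from $0$ and $x,T>0$, the reflection principle gives, with absolute constants,
\begin{align}
\P(W\geq-x\text{ on }[0,T])&\leq x/\sqrt T,\label{B1}\\
\P(W\geq-x\text{ on }[0,T],\ W_T\leq x)&\leq C(1+x)^3(1+T)^{-3/2},\label{B2}\\
\P(W\geq-1\text{ on }[0,T],\ W_T\leq1)&\geq c(1+T)^{-3/2}.\label{B3}
\end{align}
We also need the fact that constraining a second coordinate has an additional polynomial cost.

\begin{lemma}\label{wedge}
There is $\beta=\beta(\Sigma)\in(0,1]$ such that for $k\neq l$ and $x,x',T>0$,
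\[
\P\big(X^k\geq-x\text{ and }X^l\geq-x'\text{ on }[0,T]\big)\leq C\,\frac x{\sqrt T}\Big(\frac{x'}{\sqrt T}\Big)^\beta.
\]
\end{lemma}

\begin{proof}
By scaling take $T=1$. If $x\geq1$ or $x'\geq1$ the bound follows from \eqref{B1}, so assume $x,x'<1$. After a linear change of coordinates, the event says that a standard planar Brownian motion stays up to time $1$ in a wedge of opening $\theta=\arccos(-\Sigma_{kl})<\pi$. Its starting point $\rho e^{i\varphi}$ satisfies $x=\rho\sin\varphi$ and $x'=\rho\sin(\theta-\varphi)$.

Put $\nu=\pi/\theta>1$. By the classical expansion for exit times from cones \cite{BS}, the probability equals
\[
\sum_{j\text{ odd}}\frac4{\pi j}\,c_j(\rho)\sin(j\nu\varphi),\qquad\text{where}\quad0\leq c_j(\rho)\leq\Big(\frac{\rho^2}2\Big)^{j\nu/2}\frac{\Gamma(1+j\nu/2)}{\Gamma(1+j\nu)}.
\]
We have $\rho\leq C\max(x,x')\leq C$ and $|\sin(j\nu\varphi)|\leq j\sin(\nu\varphi)$. So the sum is at most
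\[
C\rho^\nu\sin(\nu\varphi)\leq C\min(x,x')\max(x,x')^{\nu-1}.
\]
This is at most $Cx\,x'^{\beta}$ for every $\beta\leq\min(1,\nu-1)$.
\end{proof}

\section{The vertex set of a path}\label{secpath}

This section proves the estimate on which the rest of the paper depends.

\begin{proposition}\label{path}
There are $a>0$ and $C_0\geq1$, depending only on $\Sigma$, such that for all $m\geq1$ and $V=\{v_0<\dots<v_m\}$,
\[
\P(V\text{ is the vertex set of a self-avoiding path of }\G)\leq C_0^m\prod_{i=1}^mg_i^{-1-a}.
\]
If $\Sigma$ is the identity, one can take $a=1/2$ and $C_0=Cd^2$ with $C$ absolute.
\end{proposition}

By Lemma~\ref{diagrams} it suffices to bound the probability that a fixed diagram $F$ is realised on $V$. We begin with independent coordinates, where the argument is shorter and gives the dependence on $d$.

\subsection{Independent coordinates}

Fix a colour $k$. Let $F_k$ be the set of edges of this colour, and let $U$ be the union of the cells $[v_p,v_p+1]$ over their endpoints $p$. For $e=\{p<q\}\in F_k$, let $R_e$ be the union of the gaps owned by $e$, with $U$ removed.

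Each removed cell starts at $v_p$ or at the right endpoint of a child of $e$. So if $e$ has $c(e)$ children,
\begin{equation}\label{Re}
\ell(e)\leq|R_e|+c(e)+1\leq2^{c(e)}(1+|R_e|).
\end{equation}
Concatenating the increments of $X^k$ on $R_e$ gives a Brownian motion $W_e$ of duration $|R_e|$. The sets $U$ and $R_e$, $e\in F_k$, have disjoint interiors. Hence the $W_e$ are independent of each other and of $(T_e)_{e\in F_k}$.

Suppose that the edges of $F_k$ are realised. For $t\in R_e\cup\{v_q\}$, the difference between $X^k_t-X^k_{v_p}$ and the corresponding value of $W_e$ is a sum of increments over removed cells and over the spans of children. By (G4) its absolute value is at most $\omega(e)+2\sum_{e'}\omega(e')$, where $e'$ ranges over the children. Applying (G4) to $e$ itself, we find that $W_e$ stays above $-2T_e$ and ends below $2T_e$. By \eqref{B2}, this happens for all $e\in F_k$ with probability at most
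\[
C^{|F_k|}\,\E\Big[\exp\Big(6\sum_{e\in F_k}T_e\Big)\Big]\prod_{e\in F_k}(1+|R_e|)^{-3/2}\leq C^{|F_k|}\prod_{e\in F_k}\ell(e)^{-3/2}.
\]
Here we used \eqref{Re}, the bound $\sum_ec(e)\leq|F_k|$, and the fact that $\sum_eT_e$ is at most four times a sum of at most $2|F_k|$ independent oscillations, which have all exponential moments. The constants are absolute.

When $\Sigma$ is the identity we may multiply these bounds over $k$. With Lemma~\ref{diagrams}, this proves the last sentence of Proposition~\ref{path}.

\subsection{Correlated coordinates}

The exponent $3/2$ in \eqref{B2} is the sum of three costs of $1/2$: one for staying above the barrier near each end of the time interval, and one for returning to the initial height. Under correlations the last cost is unchanged. The first two may be shared by several colours at the same end of a gap. We show that enough of them remains.

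\paragraph{Ends of gaps.}
Gap $i$ has two \emph{ends}, $h=(i,-)$ on the left and $h=(i,+)$ on the right. We write $g(h)=g_i$.

Suppose that gap $i$ has an owner $e$ of colour $k$. Let $O_k(h)$ be the set of $j\in O(e)$ with $j<i$ if $h=(i,-)$, and with $j>i$ if $h=(i,+)$. Set
\[
\sigma_k(h)=1+\sum_{j\in O_k(h)}g_j .
\]
If there is no such owner, set $\sigma_k(h)=\infty$. Informally, the constraint on $X^k$ is felt from time $\sigma_k(h)$ onwards as we enter the gap through $h$. Finally let
\[
u_k(h)=\min\big(1,\sigma_k(h)/g(h)\big),\qquad u(h)=\min_ku_k(h).
\]

\begin{lemma}\label{products}
With products over all $2m$ ends,
\[
\prod_h\prod_{k=1}^du_k(h)\leq4^{dm}\prod_ig_i^{-2}\qquad\text{and}\qquad\prod_hu(h)\leq(4e)^m\prod_ig_i^{-1}.
\]
\end{lemma}

\begin{proof}
Fix an edge $e$ of colour $k$ and go through its owned gaps from left to right. The quantity $\sigma_k$ starts at $1$. Passing gap $i$ adds $g_i$ to it, which multiplies it by at most $2/u_k(i,-)$. After the last gap it equals $1+\ell(e)$. Thus
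\[
\prod_{i\in O(e)}u_k(i,-)\leq2^{|O(e)|}/\ell(e),
\]
and likewise for right ends. Since $\sum_e|O(e)|\leq dm$, the first bound follows from Lemma~\ref{diagrams}.

For the second bound let $\sigma(h)=\min_k\sigma_k(h)$ and fix a real $s\geq1$. Cutting the gaps longer than $s$ splits $\{0,\dots,m\}$ into blocks. Call a block \emph{short} if its internal gaps have total length at most $s$. At most $s^{-1}\sum_ig_i\mathbf 1_{g_i\leq s}$ blocks are not short.

Suppose that there are at least two blocks, and let $B$ be a short one. As $F$ is connected, some edge $e$ leaves $B$, say towards the right. It covers the gap $i$ immediately after $B$. The owner of this gap in colour $k(e)$ is $e$ or is nested in $e$, so its left endpoint belongs to $B$. Therefore $\sigma(i,-)\leq1+s\leq2s$. Different blocks give different ends, so
\[
\#\{h:\sigma(h)/2\leq s<g(h)\}\geq\#\{i:g_i>s\}-\frac1s\sum_ig_i\mathbf 1_{g_i\leq s}.
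\]
This also holds when there is only one block. Integrating against $ds/s$ on $[1,\infty)$ gives
\[
2m\log2+\sum_h\log\frac1{u(h)}\geq\sum_i\log g_i-m.\qedhere
\]
\end{proof}

\paragraph{Necessary conditions.}
For $0\leq s\leq g_i/3$ set
\[
Y^{(i,-)}_s=X_{v_{i-1}+s}-X_{v_{i-1}},\qquad Y^{(i,+)}_s=X_{v_i-s}-X_{v_i}.
\]
These are $2m$ independent Brownian motions of covariance $\Sigma$. They are independent of the increments of $X$ over the middle thirds of the gaps. Write $Y^{h,k}$ for the $k$-th coordinate of $Y^h$, and let
\[
\Delta_i=X_{v_i}-X_{v_{i-1}},\qquad\xi_k(h)=\sum_{j\in O_k(h)}\Delta^k_j.
\]
Call $(h,k)$ \emph{active} if $\sigma_k(h)<g(h)$. For each edge $e$ put $z_e=T_e$. For each active pair, with $e$ the owner of colour $k$ of its gap, put
\[
z_{h,k}=\frac{|\xi_k(h)|+T_e}{\sqrt{\sigma_k(h)}}.
\]
Denote this family of at most $(2d+1)m$ random variables by $z=(z_\alpha)$.

For a family $t=(t_\alpha)$ with the same index set, let $E_t$ be the event that
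\begin{align}
Y^{h,k}&\geq-t_{h,k}\sqrt{\sigma_k(h)}\ \text{ on }[0,g(h)/3]&&\text{for all active }(h,k),\label{E1}\\
\Big|\sum_{i\in O(e)}\Delta^{k(e)}_i\Big|&\leq t_e&&\text{for all }e\in F.\label{E2}
\end{align}
If $F$ is realised and $z\leq t$ coordinatewise, then $E_t$ occurs. Indeed, \eqref{E2} follows from (G4) for $e$ and its children. For \eqref{E1} with $h=(i,-)$ and owner $e=\{p<q\}$, note that $X^k_{v_{i-1}}-X^k_{v_p}$ is the sum of $\xi_k(h)$ and of the increments over some children of $e$, while $X^k\geq X^k_{v_p}-\omega(e)$ on gap $i$. Right ends are treated in the same way, using $v_q$.

\begin{lemma}\label{fixed}
Let $b=\beta/(2d)$. For every deterministic family $t$ with entries at least $1$,
\[
\P(E_t)\leq C^m\prod_\alpha t_\alpha\prod_ig_i^{-1-b}.
\]
\end{lemma}

\begin{proof}
Fix an end $h$, and let $k_1,k_2$ be the colours with the smallest and second smallest values of $u_k(h)$. We use Lemma~\ref{wedge} if both are active, \eqref{B1} if only $k_1$ is, and the trivial bound otherwise. In all cases the conditions \eqref{E1} at $h$ have probability at most
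\[
C\Big(\prod_{k\text{ active}}t_{h,k}\Big)u_{k_1}(h)^{1/2}u_{k_2}(h)^{\beta/2}\leq C\Big(\prod_{k\text{ active}}t_{h,k}\Big)u(h)^{1/2-b}\prod_{k=1}^du_k(h)^b.
\]
By independence and Lemma~\ref{products}, the probability of \eqref{E1} is at most
\[
C^m\prod t_{h,k}\prod_ig_i^{-(1/2-b)-2b}=C^m\prod t_{h,k}\prod_ig_i^{-1/2-b}.
\]

Let $\eta>0$ be the smallest eigenvalue of $\Sigma$. We may write the increment over the middle third of gap $i$ as $\sqrt{\eta g_i/3}\,N_i+N'_i$, where the $N_i$ are standard Gaussian vectors, independent of each other and of all the $N'_j$ and $Y^h$. The variables
\[
\sum_{i\in O(e)}\sqrt{\eta g_i/3}\,N_i^{k(e)},\qquad e\in F,
\]
are independent, because edges of the same colour own disjoint sets of gaps. Their variances are $\eta\ell(e)/3$. So, given the $N'_j$ and $Y^h$, the probability of \eqref{E2} is at most $\prod_eCt_e\ell(e)^{-1/2}$. We conclude with Lemma~\ref{diagrams}.
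\end{proof}

\begin{lemma}\label{tolerance}
We have $\E\big[\exp\sum_\alpha z_\alpha\big]\leq C^m$.
\end{lemma}

\begin{proof}
Fix an edge $e$ and a side, left or right. List the active pairs of colour $k(e)$ on that side of the gaps owned by $e$, in increasing order of $\sigma_{k(e)}$. Denote their parameters by $(\sigma^{(r)},\xi^{(r)})_{r\geq1}$. Activity implies $\sigma^{(r+1)}\geq2\sigma^{(r)}$, so that
\[
\sum_{r'\geq r}(\sigma^{(r')})^{-1/2}\leq4(\sigma^{(r)})^{-1/2}.
\]
With $\xi^{(0)}=0$, the sum of the corresponding variables $z_{h,k}$ is therefore at most
\[
4T_e+4\sum_r\frac{|\xi^{(r)}-\xi^{(r-1)}|}{\sqrt{\sigma^{(r)}}}.
\]
Each term of the last sum is the absolute value of a centred Gaussian variable of variance at most $1$. For a fixed colour and side, these terms involve disjoint sets of gaps as $e$ and $r$ vary. So they are independent, and there are at most $m$ of them.

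Thus $\sum_\alpha z_\alpha$ is at most $36\sum_{p=0}^m\max_k\omega^k_{v_p}$ plus four times a total of $2d$ such Gaussian sums. Each of these $2d+1$ sums has independent terms with uniformly bounded exponential moments of every order. H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{path}]
Split according to the positive integers $t_\alpha=\lfloor z_\alpha\rfloor+1$. By Lemma~\ref{tolerance}, a given family $t$ arises with probability at most $C^m\exp(-\sum_\alpha t_\alpha)$. For $\epsilon\in(0,1)$ we use $\min(x,y)\leq x^{1-\epsilon}y^\epsilon$ and Lemma~\ref{fixed} to get
\begin{align*}
\P(F\text{ is realised})&\leq\sum_t\P(E_t)^{1-\epsilon}\Big(C^me^{-\sum_\alpha t_\alpha}\Big)^\epsilon\\
&\leq C^m\Big(1+\sum_{j\geq1}je^{-\epsilon j}\Big)^{(2d+1)m}\prod_ig_i^{-(1+b)(1-\epsilon)}.
\end{align*}
Choose $\epsilon$ so small that $1+a=(1+b)(1-\epsilon)>1$, and sum over diagrams.
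\end{proof}

\section{Polynomial growth}\label{secgrowth}

A set of $m+1$ integers containing $0$ is determined by its gap lengths and the rank of $0$. So Proposition~\ref{path} gives
\begin{equation}\label{sum}
\sum_{V\ni0,\ \#V=m+1}\P(V\text{ is the vertex set of a self-avoiding path})\prod_ig_i^{a/2}\leq C_1^m,
\end{equation}
where $C_1=2C_0\sum_{g\geq1}g^{-1-a/2}$. For the rest of the paper we fix
\[
L_0=\big\lceil(eC_1)^{16/a}\big\rceil,\qquad K=8L_0 .
\]

\subsection{Merging cells shortens paths}

\begin{lemma}\label{halving}
For each $x\in\Z$ there is a random integer $M(x)\geq8$, with $\P(M(x)>j)\leq2e^{-j}$ for all integers $j\geq8$, such that the following holds. For every self-avoiding path of $\G$ with $m$ steps starting at $x$, its projection to $\G^K$ contains a path with at most $\max(m/2,M(x))$ steps between the projections of its endpoints.
\end{lemma}

\begin{proof}
Call a self-avoiding path with $m$ steps \emph{scattered} if its vertex set has more than $m/8$ gaps of length at least $L_0$. By \eqref{sum}, a scattered path with $m$ steps starts at $x$ with probability at most $C_1^mL_0^{-am/16}\leq e^{-m}$. Let $M(x)$ be the least integer $j\geq8$ such that no scattered path from $x$ has $j$ or more steps. It has the stated tail.

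The claim is clear if $m<M(x)$. Otherwise, cut the vertex set at its gaps of length at least $L_0$. This leaves at most $m/8+1$ pieces, whose spans add up to at most $mL_0$. A piece of span $s$ projects onto at most $s/K+2$ vertices. The projection of the path is thus a connected graph with at most $3m/8+2$ vertices. Its diameter is at most $3m/8+1\leq m/2$.
\end{proof}

\subsection{The growth of balls}

\begin{theorem}[Polynomial growth]\label{growth}
Let $d\geq2$, let $\Sigma$ be positive definite, and set
\[
A=\log_2K+\frac6a\log(eC_1)+1.
\]
Almost surely, $B_r\subset[-r^A,r^A]$ for all large $r$.
\end{theorem}

\begin{proof}
Let $r$ be a large integer, $J=\lceil\log_2r\rceil$ and $m_0=\lceil3\log r\rceil$. By (G1), Lemma~\ref{halving} applies to each of the graphs $\G^{K^j}$, $0\leq j<J$. With probability at least $1-2Je^{-m_0}$, the variable $M(0)$ is at most $m_0$ in all of them. On this event we apply the lemma to geodesics $J$ times. It shows that the projection of $B_r$ to $\G^{K^J}$ lies in the ball of radius $m_0$ around $0$.

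Let $R=m_0(eC_1)^{2m_0/a}$. If this last ball is not contained in $[-R,R]$, then some self-avoiding path from $0$ with at most $m_0$ steps has a gap of length at least $R/m_0$. By \eqref{sum}, this has probability at most
\[
m_0C_1^{m_0}(R/m_0)^{-a/2}=m_0e^{-m_0}.
\]
Hence, outside an event of probability $O(r^{-3}\log r)$, every $x\in B_r$ satisfies $|x|\leq K^J(R+1)$. This is at most $r^A$ for large $r$, and we conclude by the Borel--Cantelli lemma.
\end{proof}

\begin{remark}\label{excursion}
The simulations of \cite{BC} use the graph with $n$ cells built from a Brownian excursion of duration $1$ in the positive orthant. For every $A'>A$, two uniform vertices of that graph are at distance at least $n^{1/A'}$ with probability tending to $1$.

To see this, fix a time $t$ in the interior of a compact interval $I\subset(0,1)$. Both for the excursion and for $X$, a time $s\in I$ is the endpoint of a chord that leaves the interior of $I$ exactly when some coordinate stays at or above its value at $s$ between $s$ and an end of $I$. So the event that the ball of radius $n^{1/A'}$ around the cell of $t$ lies in the interior of $I$ is the same function of the increments on $I$ in both models. Its probability tends to $1$ for $X$, by Theorem~\ref{growth}. The same holds for the excursion, whose increments on $I$ have a law absolutely continuous with respect to that of $X$. It remains to let $I$ shrink to $t$ and to integrate over $t$.
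\end{remark}

\section{Distance exponent and scaling limits}\label{secexp}

Recall that $\mathcal M_n$ is $\{0,\dots,n-1\}$ with the distance of the subgraph induced by the window $\{-n,\dots,2n-1\}$. Set
\[
\delta_n=1+\operatorname{diam}\mathcal M_n,\qquad\Lambda_n=\E[\delta_n].
\]
Thus $\delta_n\leq n$ is the number of vertices of a longest geodesic. Let $\delta_n^{(i)}$ be the same quantity after translation by $in$. By (G1), these variables are independent as $i$ ranges over a residue class modulo $3$. Theorem~\ref{growth} implies
\begin{equation}\label{lowerL}
\Lambda_n\geq cn^{1/A}.
\end{equation}

\subsection{Comparison of moments}

As in the work of B\"aumler \cite{Bau} on long-range percolation, we first show that the moments of the diameter are not dominated by rare events.

\begin{lemma}\label{moments}
Let $p\geq1$.
\begin{enumerate}
\item[(i)] For all $n,n'$ we have $\Lambda_{n'}\leq(n'/n+2)\Lambda_n$.
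\item[(ii)] For $n\geq n_0(p)$ we have $\|\delta_{Kn}\|_p\geq\frac32\|\delta_n\|_p$.
\item[(iii)] There is $C_p$ such that $\|\delta_n\|_p\leq C_p\Lambda_n$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Realise $\delta_n$ in $\G^{1/n}$ and $\delta_{n'}$ in $\G^{1/n'}$, so that both windows are the time interval $[-1,2]$. Given a path of $\G^{1/n}$ in the window, the cells of $\G^{1/n'}$ in the window that meet it form a connected set. Each cell of the path meets at most $n'/n+2$ of them.

(ii) Realise $\delta_{Kn}$ in $\G$ and $\delta_n$ in $\G^K$. Lemma~\ref{halving} gives
\[
\delta_n\leq1+\tfrac12\delta_{Kn}+\max_{0\leq x<Kn}M(x).
\]
The maximum has $L^p$ norm $O(\log n)$, which is $o(\|\delta_n\|_p)$ by \eqref{lowerL}.

(iii) It suffices to treat $p$ so large that $(3/2)^p\geq2K$, and $n\geq n_0(p)$. Let $L=K^j$. Concatenating paths across consecutive intervals shows that $\delta_{Ln}\leq\sum_{0\leq i<L}\delta_n^{(i)}$.

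Rosenthal's inequality \cite{Ros} states that independent non-negative variables $Z_i$ satisfy $\E(\sum Z_i)^p\leq C'_p\big(\sum\E Z_i^p+(\sum\E Z_i)^p\big)$. We apply it to each residue class modulo $3$, and then use (ii):
\[
\|\delta_{Ln}\|_p^p\leq C''_p\big(L\|\delta_n\|_p^p+(L\Lambda_n)^p\big)\leq C''_p2^{-j}\|\delta_{Ln}\|_p^p+C''_p(L\Lambda_n)^p.
\]
The constant $C''_p$ does not depend on $j$. Choose $j$ with $C''_p2^{-j}\leq1/2$. Then $\|\delta_n\|_p^p\leq\|\delta_{Ln}\|_p^p\leq2C''_p(L\Lambda_n)^p$.
\end{proof}

\subsection{The exponent}

\begin{theorem}[Distance exponent]\label{exponent}
The limit $\chi=\lim_{n\to\infty}\log\Lambda_n/\log n$ exists and belongs to $[1/A,1]$. We have $\inf_n\P(\delta_n\geq\Lambda_n/2)>0$. Almost surely, $\delta_n\leq n^{\chi+o(1)}$ and $\#B_r\geq r^{1/\chi-o(1)}$.
\end{theorem}

\begin{proof}
Fix $n,n'$. In $\G^n$, any two vertices of $\{0,\dots,2n'-1\}$ are joined by a path inside $\{-n',\dots,3n'-1\}$ with at most $\delta'+\delta''$ vertices, where $\delta'$ and $\delta''$ are distributed as $\delta_{n'}$. Lift each edge of this path to $\G$ using (G2). Then join the lifted edges across each vertex $i$ of the path, using at most $\delta_n^{(i)}$ vertices of $\G$. The resulting path stays in the window of $\mathcal M_{2n'n}$. Thus
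\[
\delta_{2n'n}\leq(\delta'+\delta'')\max_{-n'\leq i<3n'}\delta_n^{(i)}.
\]
For $p\geq2$ the maximum has $L^2$ norm at most $(4n')^{1/p}\|\delta_n\|_p$. By Cauchy--Schwarz and Lemma~\ref{moments}(iii), for a new constant $C_p$,
\[
\Lambda_{2n'n}\leq C_p\,n'^{1/p}\Lambda_{n'}\Lambda_n .
\]
Iterate this along the powers of $2n'$, and use Lemma~\ref{moments}(i) between them. We obtain
\[
\limsup_{n\to\infty}\frac{\log\Lambda_n}{\log n}\leq\frac{\log(C_p\,n'^{1/p}\Lambda_{n'})}{\log(2n')}.
\]
Taking the lower limit in $n'$ and then letting $p\to\infty$ shows that $\chi$ exists. Its bounds follow from \eqref{lowerL} and $\delta_n\leq n$.

The second claim is the Paley--Zygmund inequality with Lemma~\ref{moments}(iii). The same lemma gives $\P(\delta_n>n^\epsilon\Lambda_n)\leq C_p^pn^{-p\epsilon}$ for all $p$ and $\epsilon>0$, so $\delta_n\leq n^{\chi+o(1)}$ almost surely. Finally $B_r\supset\{0,\dots,n-1\}$ whenever $\delta_n\leq r$.
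\end{proof}

\subsection{Subsequential scaling limits}

\begin{theorem}[Scaling limits]\label{limits}
The laws of the metric spaces $\Lambda_n^{-1}\mathcal M_n$ are tight for the Gromov--Hausdorff topology. Every subsequential limit $\mathcal M$ satisfies $\E[\operatorname{diam}\mathcal M]=1$, and almost surely has Hausdorff dimension at most $\log K/\log(5/4)$.
\end{theorem}

\begin{proof}
Let $j\geq0$ with $K^j\leq n$, and put $n_j=\lceil n/K^j\rceil$. Parts (ii) and (i) of Lemma~\ref{moments} give
\[
\Lambda_{n_j}\leq C(2/3)^j\Lambda_{K^jn_j}\leq4C(2/3)^j\Lambda_n,
\]
where the constant accounts for sizes below $n_0(1)$.

Cover $\{0,\dots,n-1\}$ by $K^j$ subintervals of $n_j$ vertices each. Their windows lie in the window of $\mathcal M_n$. Choose $p$ with $K^{1/p}\leq9/8$. The largest of their diameters in $\Lambda_n^{-1}\mathcal M_n$ then has expectation at most
\[
K^{j/p}C_p\Lambda_{n_j}/\Lambda_n\leq C(3/4)^j.
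\]
For $K^j>n$ we cover by singletons instead.

By Markov's inequality, the following holds with probability at least $1-C/D$: for every $j\geq0$, the space $\Lambda_n^{-1}\mathcal M_n$ is covered by $K^j$ closed balls of radius $D(4/5)^j$. The compact metric spaces with this property form a closed set, which is compact by Gromov's criterion \cite[Theorem 7.4.15]{BBI}. They all satisfy the stated bound on the dimension. Letting $D\to\infty$ proves tightness and the dimension bound.

Finally, $\Lambda_n\to\infty$ and the variables $\delta_n/\Lambda_n$ have mean $1$ and are bounded in $L^2$. Hence $\E[\operatorname{diam}\mathcal M]=1$.
\end{proof}

\section{Many independent trees}\label{secmany}

We now take $\Sigma$ to be the identity and determine how the dimension depends on the number of trees.

\begin{theorem}\label{many}
There are absolute constants $c,C>0$ such that \eqref{intro3} holds almost surely for every $d\geq2$.
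\end{theorem}

\begin{proof}
By Proposition~\ref{path} we have $a=1/2$ and $C_1\leq Cd^2$. So the constant $A$ of Theorem~\ref{growth} is at most $C\log d$. In view of Theorem~\ref{exponent}, it remains to prove that $\chi\leq C/\log d$. Since $\chi\leq1$, we may assume that $d$ is large.

Let $N=\lfloor\sqrt d\rfloor$. Two vertices $i<j$ are $k$-adjacent as soon as the following three independent events occur:
\begin{itemize}
\item the minimum of $X^k$ on cell $i$ is at most $X^k_{i+1}-1$;
\item on $[i+1,j]$, the process $X^k-X^k_{i+1}$ stays above $-1$ and ends below $1$;
\item the minimum of $X^k$ on cell $j$ is at most $X^k_j-2$.
\end{itemize}
For $j-i\leq N$ this has probability at least $cN^{-3/2}$, by \eqref{B3}. As the colours are independent, a given set of at most $N$ consecutive vertices fails to be a clique with probability at most $q=N^2\exp(-cd^{1/4})$.

For an interval $I$ of integers, let $\bar\delta(I)$ be one plus the diameter of the subgraph induced by $I$. Suppose that $I$ has $N^j$ elements, and cut it into $N$ equal subintervals, viewed as consecutive vertices of $\G^{N^{j-1}}$. For one of these subintervals $I'$, set $w(I,I')=5$ if the subintervals to its left form a clique and so do those to its right. Set $w(I,I')=N$ otherwise.

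In either case, any two subintervals are joined inside $I$ by a path with at most $w(I,I')$ vertices. Lifting such paths with (G2), and choosing $I'$ to maximise $\bar\delta(I')$, gives $\bar\delta(I)\leq w(I,I')\bar\delta(I')$. By induction,
\[
\delta_{N^J}\leq\bar\delta(I_0)\leq\max\prod_{j=1}^Jw(I_{j-1},I_j),
\]
where $I_0=\{0,\dots,N^J-1\}$ and the maximum is over the $N^J$ chains $I_0\supset I_1\supset\dots\supset I_J$ of successive subintervals.

Along a fixed chain the factors are independent, since the $j$-th depends only on the increments of $X$ on the cells of $I_{j-1}\setminus I_j$. Take $p=\lceil\log N\rceil$. For large $d$ we have $2qN^p\leq1$, and therefore
\[
\E\big[\delta_{N^J}^p\big]\leq N^J(5^p+2qN^p)^J\leq(6e)^{pJ}.
\]
It follows that $\chi\leq\log(6e)/\log N\leq C/\log d$.
\end{proof}

\end{document}
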